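\documentclass[12pt,reqno]{article}

\title{An isoperimetric inequality for triangle-free penny graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\maketitle

\begin{abstract}
  We prove Swanepoel's conjecture that a triangle-free penny graph with $n$
  vertices has at most $\fl{2n-2\sqrt n}$ edges. Pieces of the square lattice
  are therefore extremal for every $n$. If triangles are allowed, each of them
  raises the bound by at most one.
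\end{abstract}

\section{Introduction}

A \emph{penny graph} has as vertices finitely many points of the plane at
mutual distances at least $1$, and as edges the pairs at distance exactly $1$.
In 1974 Harborth \cite{H} determined how many edges it can have:

\begin{thm}[Harborth]
  The largest number of edges in a penny graph with $n$ vertices is
  $\fl{3n-\sqrt{12n-3}}$.
\end{thm}

The maximum is attained in the triangular lattice. In 2009 Swanepoel \cite{S}
conjectured that the square lattice takes over once triangles are forbidden.
Our main result confirms this:

\begin{thm}\label{thm:main}
  A triangle-free penny graph with $n$ vertices has at most
  $\fl{2n-2\sqrt n}$ edges. For every $n$, some subset of $\Z^2$ attains this
  bound.
\end{thm}

The best earlier bound, due to Eppstein \cite{E}, was $2n-c\sqrt n+O(1)$ with
$c\approx1.65$; see also \cite{GPST}. The conjectured value was known for
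totally separable packings \cite{BSS} and for locally separable packings
\cite{B}, where edges meet at angles of at least $90^\circ$.

The proof resembles the scheme by which Angel, Benjamini and Horesh \cite{ABH}
obtained their discrete version of Weil's isoperimetric inequality, and which
also appears in \cite{H,B}. Euler's formula relates the counts to a perimeter.
One removes a layer whose size is bounded by the perimeter, shows that the
perimeter drops by a fixed amount, and applies induction. In those papers the
layer is the outer boundary, and the angle count of \cite{B} breaks down when
angles close to $60^\circ$ occur. Our layers are instead made of strips of
rhombi that run through the graph: one strip, two that cross, or the five that
leave a pentagon. When no layer can be removed, non-rhombic faces are so
numerous that an area estimate completes the proof.

Strips of rhombi are a standard tool (see \cite{K,GPST}). Eppstein \cite{E}
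combined them with Mantel's theorem to prove the same bound for squaregraphs,
and our removal of two crossing strips is the usual induction for Mantel's
theorem. Inequality \eqref{eq:two} below, and the use of area, also come from
\cite{E}. In Section~\ref{sec:tri} we extend the result to arbitrary penny
graphs.

\section{Proof}

Angles are measured in degrees, and unit vectors are identified with their
directions. An \emph{arc} is a half-open interval $I=[\alpha,\beta)$ of
directions, and $\bar I=I+180$. A \emph{window} is an arc of length $60$, and a
\emph{half-circle} is an arc of length $180$.

A \emph{patch} is a $2$-connected plane graph whose edges are unit segments,
whose vertices are at mutual distances at least $1$, and whose bounded faces
have all interior angles greater than $60$. Each block of a triangle-free penny
graph with at least three vertices is a patch. The bounded faces of a patch are
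simple polygons, and their union is a disc $\Omega$. Those with four sides are
rhombi with angles in $(60,120)$. A bounded face $F$ with $k\ge5$ sides is a
\emph{defect}, of \emph{cost} $c(F)=k-4$. The \emph{normals} of $F$ are the
outward unit normals of its sides. We write $m_F(I)$ for the number of sides
with normal in $I$, and put $\delta_F(I)=m_F(I)-m_F(\bar I)$.

\begin{lemma}\label{lem:face}
  Let $F$ be a defect.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $|\delta_F(H)|\le c(F)$ for every half-circle $H$.
  \item If $F$ is a pentagon, then its exterior angles $\beta_i$, in cyclic
    order, satisfy $0<\beta_i<120$ and $120\le\beta_i+\beta_{i+1}\le180$.
  \item If $A$ is a window and $H$ is the half-circle with the same midpoint,
    then $2m_F(A)+\delta_F(H)\le3c(F)$. In particular $m_F(A)\le2c(F)$.
  \item The area of $F$ exceeds $\sqrt3/2$.
  \end{enumerate}
\end{lemma}

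\begin{proof}
  Number the $k$ sides counterclockwise. Lift their normals to real numbers
  $\theta_i$, $i\in\Z$, so that $\beta_i=\theta_{i+1}-\theta_i$ is $180$ minus
  the interior angle between sides $i$ and $i+1$. Then $\beta_i<120$ and
  $\theta_{i+k}=\theta_i+360$. If three unit vectors make successive angles
  $x,y,z$ with $x+y+z=360$, then the squared length of their sum is
  \begin{equation}\label{eq:three}
    3+2(\cos x+\cos y+\cos z)=1-8\cos\tfrac x2\cos\tfrac y2\cos\tfrac z2 .
  \end{equation}
  Suppose that $\beta_i+\beta_{i+1}>180$. Then the vectors of sides $i$, $i+1$,
  $i+2$ have $x,y,z\in(0,180)$, so two distinct vertices are at distance less
  than $1$. Hence
  \begin{equation}\label{eq:two}
    \beta_i+\beta_{i+1}\le180 \qquad\text{for all } i.
  \end{equation}

  (a) Let $H=[\alpha,\alpha+180)$, and let $i$ be the last index with
  $\theta_i<\alpha$. Then $\theta_{i+1},\theta_{i+2}\in H$, by $\beta_i<120$
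  and \eqref{eq:two}. Thus $m_F(H)\ge2$, and likewise $m_F(\bar H)\ge2$. These
  two numbers add up to $k$.

  (b) The five $\beta_i$ add up to $360$, so \eqref{eq:two} gives
  $\beta_i\ge0$. Normals $2,4,5$ make successive angles $\beta_2+\beta_3$,
  $\beta_4$ and $\beta_5+\beta_1$, all in $[0,180]$. By \eqref{eq:three} their
  sum has length at most $1$. The five normals sum to zero, so the sum of
  normals $1$ and $3$ also has length at most $1$. This means that
  $\beta_1+\beta_2\ge120$, and then $\beta_1>0$. The other indices are
  symmetric.

  (c) Rotate so that $A=[-30,30)$, and put $m=m_F(A)$. If $m\le c(F)$, the
  claim follows from (a). The horizontal components of the normals sum to zero,
  so $m\sqrt3/2\le k-m$, and $m<0.54k$. This leaves the cases $(k,m)=(6,3)$ and
  $(k,m)=(5,2)$. In the first, each of the other three normals has horizontal
  component at most $2-3\sqrt3/2<0$, so $\delta_F(H)=0$. In the second, the two
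  normals in $A$ are consecutive by (b), say $-30\le\theta_1<\theta_2<30$. Then
  $\theta_3\ge\theta_1+120\ge90$ and $\theta_5\le\theta_2+240<270$, so
  $\delta_F(H)=-1$. The claim holds in both cases, and together with (a) it
  gives $m\le2c(F)$.

  (d) A vertex is at distance at least $\sqrt3/2$ from every edge not incident
  to it. So $F$ contains non-overlapping sectors of radius $1/2$ at its
  corners, of total area $(k-2)\pi/8\ge3\pi/8>\sqrt3/2$.
\end{proof}

\paragraph{Strips and weights.}
Declare opposite sides of a rhombic face to be equivalent. The classes of the
equivalence relation generated in this way are the \emph{strips}, and the edges
in a strip are its \emph{rungs}. The rungs are parallel, and the rhombi between
them form a chain that advances monotonically in the normal direction. A strip
thus has two \emph{ends}, each facing a defect or the outer face. (It may have
only one rung.) We draw it as the polygonal path through the midpoints of its
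rungs, so that two strips \emph{cross} at the centre of each rhombus.

The \emph{direction} of an oriented strip is the forward normal of its rungs.
Each segment of the path deviates from this direction by less than $30$. The
\emph{direction of a crossing} of an oriented curve is the direction of the
crossing strip, when that strip is oriented to pass from right to left. Since
the angles of the rhombi lie in $(60,120)$,
\begin{equation}\label{eq:cross}
  \text{crossings of a strip of direction $\theta$ have directions in }
  (\theta+60,\theta+120).
\end{equation}

A \emph{chord} is a strip with both ends at the outer face. It divides $\Omega$
in two. By \eqref{eq:cross}, a given oriented strip can cross a chord in only
one sense, and so crosses it at most once.

A \emph{star} is a pentagonal face such that all five strips leaving it end at
the outer face. These strips are its \emph{arms}. We orient them outwards, so
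their directions are the normals $\theta_1,\dots,\theta_5$ of the pentagon. Two
arms of a star never cross. Indeed, by \eqref{eq:cross} and
Lemma~\ref{lem:face}(b), they would leave consecutive sides, and after a
rotation their directions would be $-\gamma$ and $\gamma$ with $30<\gamma<60$.
The first then starts below the common vertex of these sides and descends,
while the second starts above it and ascends.

Join each strip to the defects at its ends, and call the resulting components
\emph{clusters}. A chord is a cluster, and so is a star with its arms. A
\emph{weighting} $w$ assigns a non-negative integer to each cluster, at most
$1$ if the cluster contains a defect. Strips, edges and defects inherit the
weight of their cluster, and are \emph{active} if it is positive. Removing a
layer will mean lowering weights, so the drawing itself need not be deformed.
Put
\begin{gather*}
  b=\sum_{a\text{ boundary edge}}w(a),\qquad
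  p=\sum_{F\text{ defect}}w(F)c(F),\qquad s=\frac{b+p}2,\\
  f=\sum_{\text{rhombi}}w(S)w(S')+\sum_{F\text{ defect}}w(F),
\end{gather*}
where $S,S'$ are the two strips through the rhombus. The total weight of all
ends of strips is even, and is congruent to $b+p$ modulo $2$. So $s$ is an
integer. It plays the part of the perimeter in the following isoperimetric
inequality.

\begin{prop}\label{prop:iso}
  Every weighting of a patch satisfies $f\le s^2/4$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take a patch with $n$ vertices and $e$ edges, and let all weights be $1$.
  Then $f$ is the number of bounded faces. Euler's formula and the identity
  $2e=b+4f+p$ give
  \begin{equation}\label{eq:euler}
    f=e-n+1,\qquad s=2n-e-2 .
  \end{equation}
  Use \eqref{eq:euler} to define $f$ and $s$ for any connected triangle-free
  penny graph. Both are non-negative on each block and additive over blocks,
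  and a bridge has $f=0$ and $s=1$. So Proposition~\ref{prop:iso} gives
  $f\le s^2/4$ for the whole graph. Hence
  \[
    n=f+s+1\le\frac{(s+2)^2}4=\frac{(2n-e)^2}4 ,
  \]
  that is, $e\le2n-2\sqrt n$. The disconnected case follows because the square
  root is subadditive. The bound is attained by the nearly square subsets of
  $\Z^2$ described in \cite{HH}.
\end{proof}

The proof of Proposition~\ref{prop:iso} needs four more lemmas. The first two
bound the size of a layer. The other two are used when no layer can be removed.

\paragraph{The size of a layer.}
Fix a weighting. The weight of a crossing of a curve is the weight of the
crossing strip. The \emph{length} $d(S)$ of a strip $S$ is the total weight of
its crossings.

Let $I$ be an arc of length at most $180$. The \emph{$I$-flow} consists of the
strips that have an orientation with direction in $I$, oriented in that way and
carrying their weights. Its net outflow from a defect $F$ is $w(F)\delta_F(I)$.
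Let $b_I$ be the total weight of the boundary edges with normal in
$I\cup\bar I$, and put
\[
  N_I=N_{\bar I}=\frac12\Big(b_I+\sum_{F\text{ defect}}w(F)\,|\delta_F(I)|\Big).
\]
For a window $A=[\alpha,\alpha+60)$ let $A^+=[\alpha+60,\alpha+180)$. Both
$A\cup A^+$ and $A^+\cup\bar A$ are half-circles, so Lemma~\ref{lem:face}(a)
gives $|\delta_F(A^+)\pm\delta_F(A)|\le c(F)$. Hence
$|\delta_F(A)|+|\delta_F(A^+)|\le c(F)$. Since $b_A+b_{A^+}=b$, we obtain
\begin{equation}\label{eq:NN}
  N_A+N_{A^+}\le s .
\end{equation}
Note that by \eqref{eq:cross}, all crossings of a strip with direction in $A$
have directions in $A^+$.

\begin{lemma}\label{lem:flux}
  Let $\Gamma$ be an oriented curve which is either a chord, or consists of two
  arms of an inactive star joined through that star. If no crossing of $\Gamma$
  has direction in $\bar I$, then the crossings with direction in $I$ have
  total weight at most $N_I$.
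\end{lemma}

\begin{proof}
  The curve divides $\Omega$ in two, and each active defect lies on one side.
  Consider the $I$-flow, omitting $\Gamma$ itself if it is a chord. It crosses
  $\Gamma$ only from right to left. The weight in question therefore equals the
  net amount emitted by the defects and boundary edges on the right. It also
  equals the net amount absorbed by those on the left. The sum of these two
  amounts is at most $2N_I$.
\end{proof}

In particular, a chord $S$ of direction $\theta$ satisfies
\begin{equation}\label{eq:chord}
  d(S)\le N_A\le s,\qquad\text{where } A=[\theta+60,\theta+120).
\end{equation}

\begin{lemma}\label{lem:star}
  Let $D$ be the total length of the five arms of an inactive star.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item There is a window $A$ with $D\le s+N_A$.
  \item If a window $A$ contains two normals of the star, then $D\le2s-N_A$.
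  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $q\ge3$ of the arms, with directions
  $\psi_1<\dots<\psi_q<\psi_{q+1}=\psi_1+360$, such that
  $\psi_{j+1}-\psi_j\le180$ for all $j$. Call a crossing of the $j$th chosen
  arm \emph{exceptional} if its direction lies in
  $[\psi_{j+1}+60,\psi_j+120)$. This interval is empty when
  $\psi_{j+1}-\psi_j\ge60$. We claim that the non-exceptional crossings of the
  chosen arms have total weight at most $s$.

  Extended to the centre of the star, the chosen arms divide $\Omega$ into $q$
  sectors, the $j$th lying between arms $j$ and $j+1$. Let
  $H_j=[\psi_{j+1}-120,\psi_{j+1}+60)$, and let $E_j$ be the net amount of
  $H_j$-flow that enters sector $j$ across its two arms. This amount is
  absorbed by the boundary edges and defects of the sector. So
  Lemma~\ref{lem:face}(a) gives $\sum_jE_j\le b+p=2s$.

  Now take a crossing of arm $j$ with weight $u$ and direction
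  $\varphi\in(\psi_j+60,\psi_j+120)$. With this direction, the crossing strip
  passes from sector $j-1$ to sector $j$. Since $\varphi\notin H_{j-1}$, it
  contributes $u$ to $E_{j-1}$. Since $\varphi>\psi_{j+1}-120$, it contributes
  $u$ to $E_j$ if $\varphi<\psi_{j+1}+60$, and $-u$ otherwise. Its total
  contribution is thus $0$ if it is exceptional and $2u$ if it is not. This
  proves the claim.

  (a) Choose all five arms. By Lemma~\ref{lem:face}(b), no two consecutive
  $\beta_i$ are both less than $60$. We may therefore number the sides so that
  $\beta_2,\beta_4,\beta_5\ge60$, and then exceptional crossings occur only on
  arms $1$ and $3$. Let $\Gamma$ run inwards along arm $3$ and outwards along
  arm $1$, and let $A=[\theta_1+60,\theta_1+120)$. We have
  \[
    \theta_1+120\le\theta_3\le\theta_1+180\le\theta_4 .
  \]
  The crossings of $\Gamma$ on arm $1$ have directions in $A$. Those on arm $3$
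  have directions in $(\theta_3-120,\theta_3-60)\subset(\theta_1,\theta_1+120)$,
  and so not in $\bar A$. The exceptional ones among the latter have, as
  crossings of $\Gamma$, directions in $[\theta_4-120,\theta_3-60)\subset A$.
  By Lemma~\ref{lem:flux}, the exceptional crossings have total weight at most
  $N_A$.

  (b) The two normals are consecutive, say $\theta_1,\theta_2\in A$, so
  $\beta_1<60<\beta_2$. Choose arms $2,3,5$. The angles between them are
  $\beta_2$, $\beta_3+\beta_4$ and $\beta_5+\beta_1$, all in $[60,180]$. No
  crossing is exceptional, so these three arms have total length at most $s$.
  Let $\Gamma$ run inwards along arm $4$ and outwards along arm $1$. By
  \eqref{eq:two} we have $\theta_1\le\theta_4-180\le\theta_2$, so both parts of
  $\Gamma$ have direction in $A$. All crossings of $\Gamma$ then have
  directions in $A^+$. By Lemma~\ref{lem:flux} and \eqref{eq:NN}, arms $1$ and
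  $4$ have total length at most $N_{A^+}\le s-N_A$.
\end{proof}

\paragraph{Area and defects.}
We use Wulff's inequality (see \cite{G}). Let $W$ be a convex body in the plane
with the origin in its interior, with area $|W|$ and support function $h$. A
simple polygon with side lengths $\lambda_i$ and outward normals $\nu_i$ has
area at most $L^2/(4|W|)$, where $L=\sum_i\lambda_ih(\nu_i)$.

The same bound holds for the signed area of any closed polygonal curve, with
normals taken to the right. To see this, subdivide the curve and decompose it
into simple closed curves and doubly traversed segments. Only the
counterclockwise curves have positive signed area, and their values of $L$ are
positive and add up to at most that of the whole curve.

\begin{lemma}\label{lem:area}
  Every weighting satisfies $10.88f\le b^2$. If the boundary edges with outward
  normal in some window $A$ have total weight at least $\ell$, then also
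  \[
    7.39f\le(b-\ell/2)^2\qquad\text{and}\qquad b\ge(1+\sqrt3/2)\,\ell .
  \]
\end{lemma}

\begin{proof}
  Multiply each edge vector by its weight. The new vectors still sum to zero
  around every bounded face, so they are the increments of a map from the
  vertices to the plane. This map takes a rhombus to a parallelogram of signed
  area at least $w(S)w(S')\sqrt3/2$. It takes an active defect to a translate
  of itself, and an inactive defect to a point. Signed area is additive, so by
  Lemma~\ref{lem:face}(d) the image of the outer cycle has signed area at least
  $f\sqrt3/2$. This image has length $b$, and its sides keep their normals.
  Hence $2\sqrt3\,|W|f\le L^2$.

  If $W$ is the unit disc, then $L=b$ and $2\sqrt3\,\pi>10.88$. Next let
  \[
    W=\{z:\ |z|\le1,\text{ and } z\cdot\nu\le1/2\text{ for all }\nu\in A\},
  \]
  so that $L\le b-\ell/2$. This body is made of a half-disc of radius $1$, a
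  sector of radius $1/2$ and angle $60$, and two right triangles with legs
  $1/2$ and $\sqrt3/2$. Thus $|W|=13\pi/24+\sqrt3/4$, and $2\sqrt3\,|W|>7.39$.

  Finally, the weighted normals of the boundary edges sum to zero. Projecting
  them onto the midpoint of $A$ gives $b-\ell\ge\ell\sqrt3/2$.
\end{proof}

\begin{lemma}\label{lem:cluster}
  Suppose that no chord is active.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If no star is active, then $b\le4p$.
  \item Let $A$ be a window such that no active star has two normals in $A$ or
    two normals in $\bar A$. If at least $\ell$ active boundary edges have
    outward normal in $A$, then
    \[
      4\ell\le b+3p,\qquad b+2\ell\le7p,\qquad b+N_A\le6p .
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may take $\ell$ to be the exact number of such edges. All quantities are
  then additive over clusters, so we may assume that exactly one cluster is
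  active. Sums below run over its defects.

  (a) If there are $q$ defects, then they have $p+4q$ sides, and at least $q-1$
  strips join two of these sides. Hence
  \begin{equation}\label{eq:tree}
    b\le p+4q-2(q-1)\le3p+2 .
  \end{equation}
  This is at most $4p$ when $p\ge2$. If $p=1$, the only defect is a pentagon
  which is not a star, so some strip has both ends on it and $b\le3$.

  (b) Each active boundary edge is joined by its strip to a side of a defect
  with the same outward normal. Thus $\ell\le\sum m_F(A)$ and
  $b_A\le\sum(m_F(A)+m_F(\bar A))$. By Lemma~\ref{lem:face}(c),
  \begin{equation}\label{eq:Nmax}
    N_A\le\sum\max\{m_F(A),m_F(\bar A)\}\le2p .
  \end{equation}
  Let $H$ be the half-circle with the same midpoint as $A$. By conservation of
  the $H$-flow, the number of active boundary edges with outward normal in $H$,
  minus the number of the other active boundary edges, is $\sum\delta_F(H)$. So
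  $b\ge2\ell-\sum\delta_F(H)$, and Lemma~\ref{lem:face}(c) gives
  \[
    b+3p\ge2\ell+\sum\big(3c(F)-\delta_F(H)\big)\ge2\ell+2\sum m_F(A)\ge4\ell .
  \]
  This is the first inequality.

  If the cluster is a star, then $b=5$ and $p=1$, while $\ell\le1$ and
  $N_A\le1$ by the assumption on $A$. This gives the other two inequalities.
  Suppose that it is not a star. The third inequality follows from (a) and
  \eqref{eq:Nmax}. For the second we use the first. If $p=1$, then $b\le3$ and
  $\ell\le1$. If $p=2$, then $b\le8$ and $\ell\le3$. If $p\ge3$, then
  $b+2\ell\le\frac32(b+p)\le6p+3\le7p$ by \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
  Suppose that some weighted patch has $f>s^2/4$. Choose one with the fewest
  active defects, and subject to this with the smallest $s$.

  \medskip\noindent
  \emph{Step 1. Every active chord has length greater than $s/2$, and no two
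  active chords cross.}

  Lowering the weight of an active chord $S$ by $1$ lowers $s$ by $1$ and $f$
  by $d(S)$. If $d(S)\le s/2$, then minimality gives
  $f\le\fl{(s-1)^2/4}+\fl{s/2}=\fl{s^2/4}$, a contradiction.

  Suppose that active chords $S$ and $S'$ cross, and let $A$ be the window in
  \eqref{eq:chord}. Then $S'$ can be oriented with direction in $A$, so
  $d(S')\le N_{A^+}$ by Lemma~\ref{lem:flux}. By \eqref{eq:NN},
  $d(S)+d(S')\le s$. Lowering both weights by $1$ lowers $s$ by $2$ and $f$ by
  $d(S)+d(S')-1$. So $f\le(s-2)^2/4+s-1=s^2/4$, again a contradiction.

  \medskip\noindent
  \emph{Step 2. If some star is active, then some window $A$ has $N_A>s/2$. For
  any window $A$ with $N_A>s/2$, no active star has two normals in $A$ or two
  normals in $\bar A$.}

  Take an active star whose arms have total length $D$, and give it weight $0$.
  Denote the new quantities by primes. The arms do not cross one another, so
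  $D$ is unchanged, $f'=f-D-1$ and $s'=s-3$. By minimality,
  \[
    D+1>\fl{s^2/4}-\fl{(s-3)^2/4}=s-2+\fl{s/2},
  \]
  and since $D$ is an integer, $D>3s/2-3$. Lemma~\ref{lem:star}(a) now provides
  a window with $N_A\ge N'_A\ge D-s'>s/2$.

  Next let $A$ be any window containing two normals of this star. By
  \eqref{eq:Nmax}, whose proof applies to every cluster with a defect, the star
  contributes at most $2$ to $N_A$. Lemma~\ref{lem:star}(b) gives
  \[
    N_A\le N'_A+2\le2(s-3)-D+2<s/2 .
  \]
  As $N_{\bar A}=N_A$, the second assertion follows.

  \medskip\noindent
  \emph{Step 3. Some chord is active.}

  Suppose not, and recall that $p=2s-b$. If no star is active, then
  Lemma~\ref{lem:cluster}(a) gives $b\le8s/5$. Otherwise Step 2 and
  Lemma~\ref{lem:cluster}(b) give $b+s/2<6p$, that is, $b<23s/14$. In both
  cases $b^2\le2.7s^2$, and Lemma~\ref{lem:area} gives $f\le s^2/4$.

  \medskip
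  From now on $S$ is a longest active chord, and $\ell=d(S)>s/2$.

  \medskip\noindent
  \emph{Step 4. All active defects lie on the same side of $S$.}

  Suppose that both sides contain active defects. For $i=1,2$, let $G_i$ be
  formed by the rhombi of $S$ and all bounded faces on side $i$. It is bounded
  by a cycle, made of the two end rungs of $S$, the part of $\partial\Omega$
  between them on side $i$, and the path formed by the sides of the rhombi of
  $S$ on the other side. So $G_i$ is a patch. Each of its clusters lies within
  a cluster of the original patch and inherits its weight, and $S$ is a chord
  of $G_i$ of length $\ell$.

  Let $s_i$ and $f_i$ be the parameters of $G_i$ when $S$ is given weight $0$.
  The path just mentioned has total weight $\ell$, so
  \[
    s_1+s_2=s-w(S)+\ell,\qquad f_1+f_2=f-w(S)\,\ell .
  \]
  Put $r_i=s_i-\ell$. Applying \eqref{eq:chord} in $G_i$ gives $r_i\ge0$, and
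  $r_1+r_2=s-\ell-w(S)<\ell$. We may therefore give $S$ the weight $\ell-r_i$
  in $G_i$, and the parameters become $2\ell$ and $f_i+(\ell-r_i)\ell$. Since
  $G_i$ has fewer active defects, minimality gives
  $f_i+(\ell-r_i)\ell\le\ell^2$. Thus $f_i\le\ell r_i$, and
  \[
    f\le\ell\big(r_1+r_2+w(S)\big)=\ell(s-\ell)\le s^2/4 ,
  \]
  a contradiction.

  \medskip\noindent
  \emph{Step 5. Conclusion.}

  Orient $S$ so that no active defect is on its left, and let $A$ be the window
  in \eqref{eq:chord}. By Step 1, the active strips crossing $S$ are not
  chords, so they have weight $1$. Each crosses $S$ once, so there are $\ell$
  of them. On the left of $S$ they cannot end at a defect, since that defect
  would be active. They therefore end in $\ell$ distinct boundary edges with
  outward normals in $A$.

  Let $M$ be the total weight of the chords. Give every chord weight $0$, and
  denote the new parameters by $b_0,s_0,f_0$. Put $t=(s_0-\ell)/\ell$. By the
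  choice of $S$,
  \[
    s=s_0+M,\qquad f\le f_0+M\ell,\qquad t<1 .
  \]
  The $\ell$ boundary edges found above remain active. Since
  $N_A\ge\ell>s/2$ in the original weighting, Step 2 shows that
  Lemma~\ref{lem:cluster}(b) applies to the new one. Substituting
  $p=2(1+t)\ell-b_0$ in its first two inequalities gives
  \[
    \frac{b_0}\ell\le1+3t,\qquad \frac{b_0}\ell\le\frac32+\frac{7t}4 .
  \]
  Lemma~\ref{lem:area} gives $b_0/\ell\ge1+\sqrt3/2$, so $t>1/4$. The same
  lemma bounds $f_0/\ell^2$ by each of the three fractions below, and we have
  \begin{align*}
    \frac{(1/2+3t)^2}{7.39}&\le t &&\text{for } 1/4\le t\le2/5,\\
    \frac{(1+7t/4)^2}{7.39}&\le t &&\text{for } 2/5\le t\le2/3,\\
    \frac{(3/2+7t/4)^2}{10.88}&\le t &&\text{for } 2/3\le t\le1 .
  \end{align*}
  (By convexity it suffices to check the endpoints. There the numerator divided
  by $t$ equals $25/4$ and $289/40$ in the first line, $289/40$ and $169/24$ in
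  the second, and $32/3$ and $169/16$ in the third.) Hence
  $f_0\le t\ell^2=\ell(s_0-\ell)$, and
  \[
    f\le\ell(s_0-\ell+M)=\ell(s-\ell)\le s^2/4 .
  \]
  This contradiction completes the proof.
\end{proof}

Theorem~\ref{thm:main} also gives the edge-isoperimetric inequality of $\Z^2$
in a larger class of graphs.

\begin{coro}
  In an infinite triangle-free penny graph with all degrees at least $4$, at
  least $4\sqrt n$ edges leave any set of $n$ vertices.
\end{coro}

\begin{proof}
  If the set spans $e$ edges, then at least $4n-2e\ge4\sqrt n$ edges leave it.
\end{proof}

\section{Penny graphs with triangles}\label{sec:tri}

Triangles can be treated as one more kind of defect. This gives a bound for all
penny graphs, which is sharp for each number of triangles.

\begin{thm}\label{thm:tri}
  A penny graph with $n$ vertices and $\tau$ triangles has at most
  $\fl{2n-2\sqrt n}+\tau$ edges. For each $\tau\ge0$, equality is attained for
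  infinitely many $n$.
\end{thm}

\begin{proof}
  Every triangle of a penny graph bounds a face, and an angle of $60$ between
  two edges lies in a triangle. We therefore allow a patch to have triangular
  faces, and require angles greater than $60$ in its other bounded faces. A
  triangle is regarded as a defect of cost $1$, but is not counted in $f$.

  We check the places where the proof of Proposition~\ref{prop:iso} uses a
  property of defects. The normals of a triangle are $120$ apart, so
  $|\delta_F(H)|=1$ and $m_F(A)\le1$. Thus parts (a) and (c) of
  Lemma~\ref{lem:face} hold for triangles. Part (d) is needed only for the
  defects counted in $f$, and triangles contribute non-negative area in
  Lemma~\ref{lem:area}. The cost of a defect still has the parity of its number
  of sides, so $s$ is an integer. In Lemma~\ref{lem:cluster}, $q$ defects have
  at most $p+4q$ sides, so \eqref{eq:tree} holds, and a cluster whose only
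  defect is a triangle has $b\le3$. The rest of the proof is unchanged, and so
  $f\le s^2/4$.

  When all weights are $1$ we now have $2e=b+4f+p+2\tau$, and \eqref{eq:euler}
  becomes
  \[
    f=e-n+1-\tau,\qquad s=2n-e-2+\tau .
  \]
  These are again additive over blocks, and $n=f+s+1$. As before we get
  $s+2\ge2\sqrt n$ for a connected graph, and the bound follows by summing over
  components.

  For equality, take $m>\tau(\tau+1)/2$ and a small $\eps>0$. Let $u_i$ and
  $v_j$ be the unit vectors with directions $-i\eps$ and $60+(j-\tau-1)\eps$,
  and consider the points
  \[
    z_{i,j}=u_1+\dots+u_i+v_1+\dots+v_j,\qquad 0\le i,j<m,\quad i+j\ge\tau .
  \]
  There are $n=m^2-\tau(\tau+1)/2$ of them, so $\lceil2\sqrt n\,\rceil=2m$.
  They form a small perturbation of a piece of the triangular lattice. The
  $2n-2m$ pairs whose indices are adjacent in $\Z^2$ remain at distance $1$.
  The only other pairs at distance close to $1$ are those of the form
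  $z_{i,j-1},z_{i-1,j}$, at distance $|u_i-v_j|$. This equals $1$ when
  $i+j=\tau+1$, and exceeds $1$ when $i+j$ is larger. So there are $\tau$
  further edges, each lying in exactly one triangle.
\end{proof}

One can read this as a statement about sticky discs. Give a configuration of
$n$ non-overlapping discs of diameter $1$ the energy $\lambda\tau-e$, where $e$
counts touching pairs and $\tau$ counts mutually touching triples.

\begin{coro}
  If $\lambda\ge1$, then for every $n$ the minimal energy is
  $-\fl{2n-2\sqrt n}$, and it is attained in the square lattice. If
  $\lambda<1$, this fails for infinitely many $n$.
\end{coro}

\begin{proof}
  The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:tri}.
  For the second, use the examples above with $\tau=1$.
\end{proof}

The same minimal energy was found in \cite{MPS,FK} for three-body potentials
that penalize every bond angle other than a multiple of $90^\circ$. Here only
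the angle $60^\circ$ is penalized.

\section{Further questions}

Subgraphs of the square grid are not the only extremal graphs in
Theorem~\ref{thm:main}. Examples with pentagonal symmetry, due to de Wet,
appear in \cite{S}, and examples with a pentagonal face appear in \cite{B}.

\begin{problem}
  Describe all extremal graphs. When $n=m^2$, is every one of them isomorphic
  to the $m\times m$ grid?
\end{problem}

The examples for Theorem~\ref{thm:tri} have $\tau=O(n^{1/4})$.

\begin{problem}
  What is the largest number of edges in a penny graph with $n$ vertices and
  $\tau$ triangles, when $\tau$ is of order $\sqrt n$?
\end{problem}

A matchstick graph is a plane graph with unit edges, whose vertices may be
arbitrarily close. Geh\'er, Pach, Swanepoel and T\'oth \cite{GPST} showed that
the largest number of edges in a triangle-free one lies between
$2n-\sqrt{2n}-O(1)$ and $2n-\frac15\sqrt{2n}$. Strips and weightings still make
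sense there, but Lemma~\ref{lem:face} and the area estimate are lost.

\begin{problem}
  Does every triangle-free matchstick graph with $n$ vertices have at most
  $2n-(1-o(1))\sqrt{2n}$ edges?
\end{problem}

\end{document}
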